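# A short proof of Lind's criterion for Lip(α;p) ⊂ ΛBV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind characterized the sequences Λ for which the integral Lipschitz class Lip(α;p) is contained in Waterman's class ΛBV. We give a short, self-contained proof of his theorem, including its sharp two-sided estimates. Sufficiency follows from one telescoping identity and Hölder's inequality. Necessity follows from an explicit sawtooth function.

## 1. The theorem and earlier work

Throughout, $1<p<\infty$, $1/p<\alpha<1$, and primes denote conjugate exponents. Define $r\in(1,\infty)$ by
$$
\frac1r=\alpha-\frac1p,\qquad\text{so that}\qquad \frac1{r'}=1-\alpha+\frac1p,\qquad \frac1{p'}-\frac1r=1-\alpha .
$$
The letter $C$ denotes constants depending only on $p$ and $\alpha$.

Functions are 1-periodic, and $L^p$ norms are taken over a period. Put $\Delta_hf(x)=f(x+h)-f(x)$. The class $\mathrm{Lip}(\alpha;p)$ consists of all $f\in L^p$ with
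$$
[f]:=\sup_{0<h\le1}h^{-\alpha}\|\Delta_hf\|_p<\infty .
$$
Each such $f$ agrees almost everywhere with a continuous function. This classical fact [3] is reproved in Section 3. As in [5], we always use the continuous representative.

Let $\Lambda=(\lambda_k)_{k\ge1}$ be positive and nondecreasing. The usual further assumptions, $\lambda_k\to\infty$ and $\sum1/\lambda_k=\infty$, will not be needed. For $I=[a,b]$ write $f(I)=f(b)-f(a)$. Waterman's class $\Lambda BV$ [10] consists of all $f$ with
$$
v_\Lambda(f):=\sup\sum_k\frac{|f(I_k)|}{\lambda_k}<\infty ,
$$
where the supremum is over all sequences of nonoverlapping intervals contained in a period.

**Theorem (Lind [5]).** *Let*
$$
L_n=\Bigg(\sum_{k=2^n}^{2^{n+1}}\Big(\frac1{k^{\alpha-1/p}\lambda_k}\Big)^{p'}\Bigg)^{1/p'},\qquad 
L=\Big(\sum_{n\ge0}L_n^{r'}\Big)^{1/r'}\in(0,\infty].
$$
*Then $\mathrm{Lip}(\alpha;p)\subset\Lambda BV$ if and only if $L<\infty$. More precisely:*

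**(a)** *If $L<\infty$, then $v_\Lambda(f)\le CL\,[f]$ for every $f\in\mathrm{Lip}(\alpha;p)$.*

**(b)** *Whether or not $L$ is finite, there is a continuous $g$ with $[g]\le C$ and $v_\Lambda(g)\ge L/4$.*

### Earlier work

Wang [8] showed that $\sum\lambda_k^{-1/(1-\alpha)}<\infty$ is necessary for the embedding and conjectured that it is sufficient. Lind's theorem disproved this. His proof rests on three results quoted from the literature:

- Terehin's theorem [7], which compares the $L^p$ modulus of continuity with the modulus of $p$-continuity;
- a lemma majorizing a summable sequence by one with controlled consecutive ratios, used in both directions;
- a Hardy-type inequality of Leindler.

Wang [9] later treated more general moduli of continuity. I have not had access to that paper, so the comparison below is with [5], the simplest proof known to me. Related embeddings of Besov spaces into spaces of finite $q$-variation appear in [2, 6].

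### What is new

The contribution is the proof, which uses none of the three results above. It rests on three observations.

1. **A telescoping identity** bounds the sum of $N$ increments of $f$ directly in terms of $[f]$, $N$ and the total length of the intervals. No theory of $p$-variation is needed.
2. **The intervals can be grouped by index rather than by length.** One application of Hölder's inequality then gives (a). This removes the counting argument, the majorization, the Hardy inequality and the regroupings of [5].
3. **The extremal lengths in that Hölder inequality are already regular enough.** Because $\Lambda$ is monotone, they produce teeth whose widths decrease geometrically. So (b) needs no majorization either, and all teeth in a block can have the same height.

Telescoping Steklov averages is a classical device. The idea of a test function made of blocks of $2^n$ triangles is Lind's.

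## 2. Two elementary remarks

**The condition.** Put
$$
b_n=\frac{2^{n(1-\alpha)}}{\lambda_{2^n}},\qquad B=\Big(\sum_{n\ge0}b_n^{r'}\Big)^{1/r'} .
$$
The sum defining $L_n$ has between $2^n$ and $2^{n+1}$ terms, and these terms decrease. Comparing them with the last and the first gives $b_{n+1}/2\le L_n\le2b_n$. Also $b_0\le L_0$. Hence
$$
L/2\le B\le 3L, \tag{1}
$$
and we may work with $B$ in place of $L$.

**A geometric series.** Suppose that $0<h_{n+1}\le\theta h_n$ for all $n$, where $\theta<1$, and let $\gamma>1-\alpha$. Then for every $t>0$,
$$
\sum_n h_n^{\alpha-1}\min(h_n,t)^\gamma\le\Big(\frac1{1-\theta^{\alpha-1+\gamma}}+\frac1{1-\theta^{1-\alpha}}\Big)\,t^{\alpha-1+\gamma}. \tag{2}
$$
Indeed, the terms equal $h_n^{\alpha-1+\gamma}$ when $h_n\le t$, and $t^\gamma h_n^{\alpha-1}$ when $h_n>t$. All of them are at most $t^{\alpha-1+\gamma}$. As $h_n$ moves away from $t$, they decrease with ratio at most $\theta^{\alpha-1+\gamma}$ in the first group and $\theta^{1-\alpha}$ in the second.

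## 3. Proof of (a)

By homogeneity, assume $[f]\le1$. In this section $h$ runs through $\frac12,\frac14,\frac18,\dots$

**Step 1: an identity.** The averages $f_h(x)=\frac1h\int_x^{x+h}f$ are continuous and satisfy
$$
f_{2h}(x)-f_h(x)=\frac1{2h}\int_x^{x+h}\Delta_hf .
$$
By Hölder's inequality, the right side is at most $h^{1/r}/2$ in absolute value. So $f_h$ converges uniformly as $h\to0$. By Lebesgue's differentiation theorem, the limit is a continuous representative of $f$.

Take the increment of the displayed identity over $I=[a,b]$, using $\int_b^{b+h}-\int_a^{a+h}=\int_{I+h}-\int_I$, and sum over $h$. The left side telescopes, and $f_1$ is constant. Therefore
$$
f(I)=\sum_h\frac1{2h}\Big(\int_I\Delta_hf-\int_{I+h}\Delta_hf\Big). \tag{3}
$$

**Step 2: sums of increments.** Consider at most $N$ nonoverlapping intervals $I_k$ in a period, of total length $d>0$. In (3) the overlap of $I$ and $I+h$ cancels. What remains are integrals over $I\setminus(I+h)$ and $(I+h)\setminus I$, each of length $\min(h,|I|)$.

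The sets $I_k\setminus(I_k+h)$ do not overlap, lie in one period, and have total length at most $\min(Nh,d)$. The same holds for the sets $(I_k+h)\setminus I_k$, since they lie in the nonoverlapping intervals $I_k+h$. By Hölder's inequality, the integral of $|\Delta_hf|$ over either union is at most $h^\alpha\min(Nh,d)^{1/p'}$.

Now apply (3), and then (2) with $\theta=1/2$, $\gamma=1/p'$ and $t=d/N$:
$$
\sum_k|f(I_k)|\le N^{1/p'}\sum_hh^{\alpha-1}\min\Big(h,\frac dN\Big)^{1/p'}
\le CN^{1/p'}\Big(\frac dN\Big)^{1/r}=CN^{1-\alpha}d^{1/r}. \tag{4}
$$
The resulting bound is trivially true for $d=0$ as well.

**Step 3: conclusion.** Let $(I_k)_{k\ge1}$ be nonoverlapping intervals in a period. Let $d_n$ be the total length of those with $2^n\le k<2^{n+1}$, so that $\sum d_n\le1$. By the monotonicity of $\Lambda$, (4) and Hölder's inequality,
$$
\sum_k\frac{|f(I_k)|}{\lambda_k}\le\sum_{n\ge0}\frac1{\lambda_{2^n}}\sum_{2^n\le k<2^{n+1}}|f(I_k)|\le C\sum_{n\ge0}b_nd_n^{1/r}\le CB .
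$$
Together with (1), this proves (a). ∎

## 4. Proof of (b)

**Step 1: the lengths.** We choose lengths that give equality in the last use of Hölder's inequality:
$$
\sum_{n\ge0}d_n=1,\qquad \sum_{n\ge0}b_nd_n^{1/r}=B. \tag{5}
$$
They will have the form $d_n=b_n^{r'}/T_n^{\,r}$ with $(T_n)$ positive and nondecreasing. Note that then $b_nd_n^{1/r}=b_n^{r'}/T_n$.

If $B<\infty$, take $T_n=B^{r'-1}$.

If $B=\infty$, put $S_n=b_0^{r'}+\dots+b_n^{r'}$. Then $\sum b_n^{r'}/S_n^r$ converges and $\sum b_n^{r'}/S_n$ diverges. This is the Abel–Dini theorem [4], and it follows from
$$
\sum_{n\ge1}\frac{b_n^{r'}}{S_n^r}\le\int_{S_0}^\infty\frac{dx}{x^r},\qquad 
\sum_{n>m}\frac{b_n^{r'}}{S_n}\ge\lim_{M\to\infty}\frac{S_M-S_m}{S_M}=1\quad\text{for every }m.
$$
So (5) holds with $T_n=cS_n$ for a suitable $c>0$.

Put $h_n=2^{-n}d_n$. Since $1-\alpha=1/r'-1/p$, we have
$$
h_n=\big(2^{n/p}\lambda_{2^n}\big)^{-r'}\,T_n^{-r}.
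$$
Both $\lambda_{2^n}$ and $T_n$ are nondecreasing, so
$$
h_{n+1}\le2^{-r'/p}h_n. \tag{6}
$$

**Step 2: the function.** Divide $[0,1)$ into consecutive intervals $J_0,J_1,\dots$ of lengths $d_0,d_1,\dots$ Let $g_n$ be the 1-periodic function that vanishes on $[0,1)\setminus J_n$ and whose graph over $J_n$ consists of $2^n$ isosceles triangles of base $h_n$ and height
$$
H_n=h_n^\alpha d_n^{-1/p}=2^{-n\alpha}d_n^{1/r}.
$$
Since $H_n\le2^{-n\alpha}$, the sum $g=\sum_n g_n$ is continuous.

We have $\|g_n\|_p\le h_n^\alpha$ and $\|g_n'\|_p=2h_n^{\alpha-1}$. By (6), we may apply (2) with $\gamma=1$ to get
$$
\|\Delta_tg\|_p\le\sum_n\min\big(2\|g_n\|_p,\ t\|g_n'\|_p\big)\le2\sum_nh_n^{\alpha-1}\min(h_n,t)\le Ct^\alpha .
$$
Thus $[g]\le C$.

**Step 3: its variation.** In each $J_n$, select the left halves of the bases of $\lceil2^{n-1}\rceil$ triangles. Number all selected intervals from left to right. The counts are $1,1,2,4,\dots$, so the intervals in $J_n$ receive indices at most $2^n$. On each of them $g$ has increment $H_n$. By (5) and (1),
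$$
v_\Lambda(g)\ge\sum_{n\ge0}\frac{2^{n-1}H_n}{\lambda_{2^n}}=\frac12\sum_{n\ge0}b_nd_n^{1/r}=\frac B2\ge\frac L4 .
$$
This proves (b) and completes the proof of the theorem. ∎

## 5. Complements

These remarks are not needed for the proof.

**A single-series criterion.** Since $b_n^{r'}=2^n(2^{n/p}\lambda_{2^n})^{-r'}$, Cauchy's condensation test turns the theorem into
$$
\mathrm{Lip}(\alpha;p)\subset\Lambda BV\iff\sum_{k\ge1}\big(k^{1/p}\lambda_k\big)^{-r'}<\infty .
$$
For $\lambda_k=k^{1-\alpha}(\log(k+1))^{1/r'}$ this series is $\sum 1/(k\log(k+1))$, which diverges. On the other hand, $\sum\lambda_k^{-1/(1-\alpha)}$ converges, because $1/r'>1-\alpha$. This is an explicit counterexample to Wang's conjecture.

**Lind's form of (b).** In [5, Theorem 3.2], the smoothness of $g$ is stated as
$$
\Big(\sum_k|g(I_k)|^p\Big)^{1/p}\le C\delta^{1/r}
$$
for all nonoverlapping intervals $I_k$ of length at most $\delta$ in a period. Our $g$ satisfies this too. Fix $n$ and let $m_k$ be the measure of $I_k\cap(J_n+\mathbb Z)$. Then $m_k\le\delta$, $\sum_k m_k\le d_n$, and $|g_n(I_k)|\le(2H_n/h_n)\min(h_n,m_k)$. Hence
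$$
\Big(\sum_k|g_n(I_k)|^p\Big)^{1/p}\le\frac{2H_n}{h_n}\,d_n^{1/p}\min(h_n,\delta)^{1/p'}=2h_n^{\alpha-1}\min(h_n,\delta)^{1/p'}.
$$
Summing over $n$, with Minkowski's inequality and (2), gives the claim.

**On inequality (4).** Since $d\le1$, it bounds Chanturiya's modulus of variation [1] by $CN^{1-\alpha}$. The additional factor $d^{1/r}$ is what produces the sharp exponent $r'$. One could also deduce (4) from Terehin's theorem, by cutting the intervals into at most $2N$ pieces of length at most $d/N$. Identity (3) makes that theorem unnecessary.
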